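# The Exact Price of Reversible Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett showed that a computation of $n$ steps on $w$-bit states can be run reversibly while storing about $\log n$ of its states at a time. It has been a long-standing question whether one can do better without exponential slow-down. We answer this for all simulations that use the step function as a black box. The simulating device may be quantum, may be noisy, and may have unlimited memory in a random initial state. With $2^{o(w)}$ calls, it needs $(1-o(1))\,w\log n$ bits of free energy, so Bennett's method is optimal down to the leading constant. For a general data-flow graph, $\log n$ is replaced by the reversible pebbling number. With $2^{o(\sqrt w)}$ calls, every such device is matched by a classical reversible program with no more calls and $1+o(1)$ times the free energy. In the same range, the least net work for a device of $M$ qubits has order $nw\,2^{-M/w}$, up to an additive $O(M)$.

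## 1 Introduction

Erasing information costs work [17]. A reversible computer avoids that cost, but programs are seldom written reversibly, so they must be compiled. Abramsky [1] gave a compositional compiler from functional programs to reversible automata. We ask what any such translation must cost.

The basic case is iteration: $n$ applications of a step function to a state of $w$ bits. Bennett's pebbling strategy [4] does this reversibly in polynomial time and space about $w\log n$. Li and Vitányi [20] proved that no pebbling uses less space, and conjectured that pebbling captures all reversible simulations. Lange, McKenzie and Tapp [18] refuted this with a simulation in linear space and exponential time; Buhrman, Tromp and Vitányi [8] gave intermediate trade-offs. Frank and Ammer [15] conjectured that Bennett's method is still the best for the product of space and time.

We determine the cost for simulations that treat the step function as a black box. A compositional compiler uses a subprogram in this way. The physical question should not depend on a choice of machine, so we allow arbitrary quantum operations, and charge each the work needed to perform it.

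Our results are oracle lower bounds, and do not apply to simulations that exploit the code of the step function. Removing this restriction for polynomial-time computations would separate $\mathsf L$ from $\mathsf P$, by [18].

### Related Work

The closest earlier result is that of Frank and Ammer [15]. Relative to an oracle, they show that a deterministic reversible simulation in linear time needs space $\Omega(w\log n)$. They run a configuration forwards or backwards and record the states it mentions. For deterministic machines this argument also extends to longer running times. We owe the use of both directions to them. Extracting a pebbling from a transcript of queries is also standard in cryptography [13, 3].

These arguments need a definite transcript, which a quantum computation does not have. Blocki, Holman and Lee [6] use reversible pebbling to estimate quantum costs, and note that no reduction justifying this as a lower bound was known. Zhandry [21] proves a larger space blow-up for removing measurements from a *quantum* computation with a quantum oracle; here the computation being simulated is classical and deterministic. Pebbling does not always capture an oracle model [10], and storing sums of labels is a recognized difficulty [2].

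The contributions are as follows.

- Theorem 5.1 shows that the free energy needed is $w$ times the reversible pebbling number, up to a factor $1-o(1)$. Thus the Li–Vitányi conjecture holds for black-box simulations in subexponential time. Neither quantum effects nor borrowed memory, as in catalytic computation [7], can improve on it.
- Theorem 6.1 identifies the whole trade-off between free energy and number of calls with that of simple classical programs. Pebbling attains it within a factor $2+o(1)$ in space. This gives a black-box form of the Frank–Ammer conjecture, with the optimal pebblings of Knill [16] as the benchmark.
- Theorem 7.1 determines the work that must be spent when memory is too small for a reversible run. Such a trade-off was previously studied within the pebble game [19].

The telescoping sum in Section 5 adapts the correspondence between reversible pebbling and Nullstellensatz proofs [11]. The binary search in Section 6 follows the low-degree proof of the induction principle discussed in [9]. Section 7 uses the hybrid method of [5].

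## 2 The Computational Model

Logarithms are to base 2. Fix a directed acyclic graph $G$ with a set $V$ of $n$ nodes, a target $z\in V$, and a word length $w$. Write $\mathrm{pa}(v)$ for the set of parents of $v$.

An *address* is a pair $(v,a)$, where $a$ assigns a $w$-bit word to each parent of $v$. An *oracle* $H$ maps addresses to $w$-bit words. It determines *labels*
$$x_v=H(v,x_{\mathrm{pa}(v)}).$$
The task is to find $x_z$ for a uniformly random $H$. Iteration is the case of the *line* $1\to2\to\cdots\to n$, with $z=n$. An irreversible machine handles the line with $n$ calls and $O(w+\log n)$ bits.

A device has a memory of $M$ qubits, of dimension $d=2^M$. Part of the memory is a query register, with a node field, argument fields and an answer field. A *query* is the unitary
$$|v,a,y\rangle\longmapsto|v,a,y\oplus H(v,a)\rangle .$$
It ignores surplus argument fields, and does nothing if the node field names no node.

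An *operation* is a map $\mathcal E(\rho)=\sum_iK_i\rho K_i^\dagger$ with $\sum_iK_i^\dagger K_i\le 1$. Any loss of trace counts as failure. Its *work* is
$$e(\mathcal E)=\log\Big\|\sum_iK_iK_i^\dagger\Big\| .$$

**Definition 2.1.** A *device* with $q\ge1$ queries is a sequence of operations $\mathcal E_0,\dots,\mathcal E_q$. It starts in the maximally mixed state $1/d$, applies the operations in order with one query between each consecutive pair, and measures an output field. Its *free energy* and *net work* are
$$F=\max_{0\le\tau\le q+1}\ \sum_{\sigma<\tau}e(\mathcal E_\sigma),\qquad W=\sum_{\sigma=0}^q e(\mathcal E_\sigma).$$

We write $p$ for the probability that the output is $x_z$, and put
$$L=\lceil\log(4nq)\rceil .$$
No restriction is placed on the complexity of the operations. Parallel queries can be made one after another at no cost in work.

**Remark.** In units of $k_BT\ln2$, the number $e(\mathcal E)$ is the worst-case work cost of a process on a memory with degenerate energy levels [14]. The proofs use only its definition. Unitaries, dephasing measurements and all other unital channels have work $0$. Resetting a qubit has work $1$. Testing that a qubit is $0$ and replacing it by a random bit has work $-1$, so work can be returned.

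Thus $F$ is the greatest amount of work on loan at any time, and $W$ is the amount never returned. A reversible or unitary circuit with $m$ initialized bits has $F\le m$, however many uninitialized bits it uses.

## 3 Background on Reversible Pebbling

A *position* is a set $P\subseteq V$ of pebbled nodes. A *move* adds or removes a node whose parents are all pebbled. A *pebbling* is a sequence of moves from $\varnothing$ to a position containing $z$. Let $\mathrm{Rev}(G)$ be the least $k$ for which some pebbling uses only positions of size at most $k$.

We recall two facts about the line.

1. From a pebbled node, a pebble can be placed at any distance up to $2^j$, leaving no others behind, using $j+1$ further pebbles and at most $3^j$ moves [4]. One places a midpoint, then the endpoint, then removes the midpoint, each recursively.
2. With $k$ pebbles one can reach node $2^k-1$ and no further [20, 19]. Hence $\mathrm{Rev}(G)=\lfloor\log n\rfloor+1$. By the first fact, this number of pebbles suffices with $O(n^2)$ moves.

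We shall need a slightly more liberal notion. A *register program* has $k$ registers of $w$ bits, initially zero. An instruction names a node $v$ and registers holding the labels of its parents. It XORs $x_v$ into one or two other registers. At the end some register must hold $x_z$.

An instruction takes one query. Two registers are updated by
$$R_1\mathrel{\oplus}=R_2;\qquad R_2\mathrel{\oplus}=x_v;\qquad R_1\mathrel{\oplus}=R_2 .$$
Registers are swapped into the query fields as needed. A register program is therefore a classical reversible device with $p=1$ and
$$F\le kw+\lceil\log(n+1)\rceil .$$
A pebbling with $k$ pebbles is a special case.

## 4 Histories and Links

### 4.1 Expanding a run

Choose an oracle $g$ and words $(x_v)_{v\in V}$ uniformly and independently. To *patch* $g$ at $v$ is to change its value at $(v,x_{\mathrm{pa}(v)})$ to $x_v$. Patching at every node gives an oracle $H$ with labels $x$. This $H$ is uniform, since every assignment of labels arises from the same number of oracles.

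From now on $g$ is fixed and only $x$ is random. Our bounds hold for each $g$, even if the device depends on $g$. It is also immaterial which fixed address is used for a source node, or what fixed values are returned at addresses that are never patched.

Let $O_\bot$ be the query unitary for $g$. Let $O_v$ be the query unitary for $g$ patched at $v$ alone, minus $O_\bot$. Then:

- $\|O_v\|\le2$, and $O_v$ depends only on $x_v$ and $x_{\mathrm{pa}(v)}$.
- $O_v$ is supported, on both sides, on the subspace where the address is $(v,x_{\mathrm{pa}(v)})$.
- For $U\subseteq V$, the sum $O_\bot+\sum_{v\in U}O_v$ is the query unitary for $g$ patched at the nodes of $U$.

A *history* is a word $h\in(V\cup\{\bot\})^q$. Let $\Pi(y)$ project onto output value $y$, and let $K_{\sigma,i}$ be the Kraus operators of $\mathcal E_\sigma$. Define $T(h)$ to be the family of operators
$$\Pi(x_z)\,K_{q,i_q}\,O_{h_q}\cdots K_{1,i_1}\,O_{h_1}\,K_{0,i_0},$$
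indexed by $x$ and $i=(i_0,\dots,i_q)$. We give such families the Hilbert space norm
$$\|X\|_*^2=\mathbb E_x\sum_i d^{-1}\operatorname{Tr}\big(X_i^\dagger X_i\big).$$
For a set $C$ of histories put $T(C)=\sum_{h\in C}T(h)$. Then
$$\sqrt p=\Big\|\sum_hT(h)\Big\|_* .\tag{1}$$

Histories interfere, so a bound for a set of histories does not pass to its subsets. We will use only sets of a special form. A *box* is a product $C_1\times\cdots\times C_q$ in which each $C_\sigma$ either contains $\bot$ or consists of a single node. In the second case time $\sigma$ is *forced*. An intersection of boxes is a box or is empty.

For a box $C$, the sum $T(C)$ factorizes. Its factor at query $\sigma$ is $\sum_{v\in C_\sigma}O_v$, which is unitary unless $\sigma$ is forced.

### 4.2 Links

Extend every history by $h_{q+1}=\star$, where $\star$ is a new node whose only parent is $z$. This stands for the test of the output.

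A node $u$ is *written* at time $\sigma$ if $h_\sigma=u$, and *read* at time $\sigma$ if it is a parent of $h_\sigma$. By convention every node of $V$ is also written at times $0$ and $q+2$. Reads and writes are the *events* of $u$.

A *link* of $h$ is a pair of consecutive events of one node, at least one of which is a read. It is specified by the node, the two times $s<t$, and the letters at those times (none at $0$ or $q+2$). It is *alive* at $\tau\in\{0,\dots,q\}$ if $s\le\tau<t$. Write $Q_\tau(h)$ for the set of links of $h$ alive at $\tau$. This set has at most one link for each node.

Intuitively, a link is a period in which the device holds $x_u$. Either it will use $x_u$ before recomputing it, or it has used $x_u$ and has had no chance to uncompute it.

The number of possible links alive at some time is at most
$$\ell=6n^3q^2\ \ge\ n\cdot n(q+1)\cdot n(q+2).$$
Note that $8(\ell+1)\le2^{3L}$. The histories having a given link form a box with at most two forced times, or the empty set.

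Two links *cross* if one runs from a read at $s$ to a write at $t$, the other runs from a write at $s'$ to a read at $t'$, and
$$s<s',\qquad t<t' .$$
Crossing links can share a register, which holds the XOR of their labels from $s'$ to $t$. A set of links is *independent* if no two of them cross. We will use two observations.

**(a)** If $u$ is read at time $\tau$, then its link in $Q_{\tau-1}$ crosses no link of $Q_{\tau-1}$. Indeed, it ends in a read, and no link of $Q_{\tau-1}$ ends earlier. If $\tau\le q$, then likewise its link in $Q_\tau$ crosses no link of $Q_\tau$.

**(b)** Every set of links is the union of two independent sets: those that end in a read, and the rest, which all begin with a read.

### 4.3 The cost of an independent set

**Proposition 4.1.** *Let $C$ be a box with $r$ forced times. Let $A$ be an independent set of $j$ links with $A\subseteq Q_\tau(h)$ for all $h\in C$. Then*
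$$\|T(C)\|_*\le2^{r}\,2^{(F-wj)/2}.$$
*If $\tau=0$, then $F$ may be replaced by $0$.*

**Proof.** Write $T(C)$ as a product and divide each forced factor by $2$. All query factors are now contractions. Mark the point just before $\mathcal E_\tau$, and call it the *cut*. We first grow a segment of consecutive factors outwards from the cut, dealing with the links of $A$ one at a time.

Among the links still pending, let $s^*$ be the latest starting time and $t^*$ the earliest ending time. We claim that some pending link begins with a read at $s^*$ or ends with a read at $t^*$.

Suppose not. Take a pending link $\alpha$ starting at $s^*$ and a pending link $\beta$ ending at $t^*$. Then $\alpha$ begins with a write, so it ends with a read, necessarily after $t^*$. Similarly $\beta$ ends with a write, and begins with a read before $s^*$. So $\alpha$ and $\beta$ cross, a contradiction.

Choose a link as in the claim. Let $u$ be its node and $v$ the letter that reads it. Extend the segment in that direction up to, but not including, the factor for this read.

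If $v\ne\star$, let $R_u(y)$ project onto the states whose node field is $v$ and whose argument for $u$ is $y$. We have $O_v=R_u(x_u)O_v=O_vR_u(x_u)$. So we may insert $R_u(x_u)$ beside $O_v$, on the side facing the cut, without changing the product. Add this projector to the segment. If $v=\star$, add the existing factor $R_u(x_u)=\Pi(x_z)$ instead.

Every query in the segment lies strictly between $s^*$ and $t^*$, where $C$ allows no event of $u$. Each projector inserted earlier depends only on its own label. Thus the new projector is the only factor of the segment that depends on $x_u$.

We obtain nested segments $X_1\subseteq\cdots\subseteq X_j$ and nodes $u_1,\dots,u_j$. The segment $X_m$ depends on $x_{u_m}$ only through a projector $R_{u_m}(x_{u_m})$ at one of its ends.

Now strip the product from both ends towards the cut, passing through $X_j,\dots,X_1$. For a segment, the norm $\|\cdot\|_*$ sums over the Kraus indices occurring in it. The squared norm before a removal is at most the squared norm after it, multiplied by:

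- $1$, for a contraction at either end;
- $1$, for an operation at the later end, since $\sum_iK_i^\dagger K_i\le1$;
- $2^{e(\mathcal E)}$, for an operation $\mathcal E$ at the earlier end, since $\sum_iK_iK_i^\dagger\le2^{e(\mathcal E)}$;
- $2^{-w}$, for the projector at the end of $X_m$.

For the last case, the rest of $X_m$ does not depend on $x_{u_m}$, and the $2^w$ projectors $R_{u_m}(y)$ are mutually orthogonal. Averaging over $x_{u_m}$ gives the factor $2^{-w}$.

The empty segment has norm $1$. The operations removed from the earlier end are $\mathcal E_0,\dots,\mathcal E_{\tau-1}$. Their total work is at most $F$, and is $0$ if $\tau=0$. Restoring the factor $2^r$ gives the result. $\Box$

## 5 Free Energy

We now express the constant function $1$ on histories as a combination of boxes to which Proposition 4.1 applies.

**Proposition 5.1.** *Let $k=\mathrm{Rev}(G)$. There are numbers $\gamma_\tau(A)$, for $0\le\tau\le q$ and independent sets of links $A$, such that every history $h$ satisfies*
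$$1=\sum_{\tau=0}^q\ \sum_{\substack{A\subseteq Q_\tau(h)\\ A\text{ independent}}}\gamma_\tau(A).$$
*Moreover $|\gamma_\tau(A)|\le2^{|A|+1}$, and $\gamma_\tau(A)=0$ unless either $|A|\ge k$, or $\tau=0$ and $A\neq\varnothing$.*

**Proof.** Let $c(P)=1$ if $P$ can be reached from $\varnothing$ through positions of size at most $k-1$, and $c(P)=0$ otherwise. Then $c(\varnothing)=1$, and $c(P)=0$ whenever $z\in P$. Since moves are reversible, $c$ agrees on any two positions of size at most $k-1$ that are one move apart.

For disjoint $U,Y\subseteq V$, define
$$c(U\mid Y)=\sum_{P\subseteq U}(-1)^{|U\setminus P|}\,c(P\cup Y).$$
Thus $|c(U\mid Y)|\le2^{|U|}$. For $v\notin U\cup Y$ we have
$$c(U\cup\{v\}\mid Y)=c(U\mid Y\cup\{v\})-c(U\mid Y).\tag{2}$$
By induction on $Y$, it follows that $\sum_{Y'\subseteq Y}c(U\cup Y'\mid\varnothing)=c(U\mid Y)$.

Write $\bar A$ for the set of nodes of the links in $A$. Fix $h$, and put
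$$\Psi_\tau=\sum_{\substack{A\subseteq Q_\tau\\A\text{ independent}}}c(\bar A\mid\varnothing).$$
Suppose that each node of $Y$ has a link in $Q_\tau$ that crosses no link of $Q_\tau$. Summing over these links first gives
$$\Psi_\tau=\sum_{\substack{A\subseteq Q_\tau,\ \bar A\cap Y=\varnothing\\A\text{ independent}}}c(\bar A\mid Y).\tag{3}$$
By (a), this applies to $Q_q$ with $Y=\{z\}$. Hence $\Psi_q=0$. Also $\Psi_0$ is $1$ plus its terms with $A\ne\varnothing$. Therefore
$$1=-\sum_{\substack{\varnothing\ne A\subseteq Q_0\\A\text{ independent}}}c(\bar A\mid\varnothing)\ +\ \sum_{\tau=1}^q(\Psi_{\tau-1}-\Psi_\tau).\tag{4}$$

If $h_\tau=\bot$, then $\Psi_{\tau-1}=\Psi_\tau$. Suppose that $h_\tau=v$, and let $Y=\mathrm{pa}(v)$. By (a), formula (3) applies at both $\tau-1$ and $\tau$. The sets $Q_{\tau-1}$ and $Q_\tau$ have the same links for nodes outside $Y\cup\{v\}$. So all terms with $v\notin\bar A$ cancel in the difference.

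A remaining term has $\bar A=U\cup\{v\}$. By (2), its value is a signed sum of the differences
$$c(P\cup Y\cup\{v\})-c(P\cup Y),\qquad P\subseteq U .$$
These two positions are one move apart. So the term vanishes unless $|U|+|Y|+1\ge k$.

For a term that does not vanish, adjoin to $A$ the links of the nodes in $Y$. This gives an independent set $A'$ of at least $k$ links. Given $\tau$, the set $A'$ determines $v$, as the node written at time $\tau$, and hence also $Y$ and $U$. The value of the term is therefore a function of $\tau$ and $A'$, of absolute value at most $2^{|A'|}$. The term is present exactly when $A'$ is contained in the corresponding set $Q_{\tau-1}(h)$ or $Q_\tau(h)$.

Collect the terms of (4) by time and set of links. Each pair receives at most two contributions. $\Box$

**Theorem 5.1.** *Let $20L\le\lambda\le w$. If a device has free energy*
$$F\le(w-\lambda)\,\mathrm{Rev}(G),$$
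*then $p\le2^{-\lambda/2}$.*

**Proof.** Multiply the identity of Proposition 5.1 by $T(h)$ and sum over $h$. By (1),
$$\sqrt p\le\sum_{\tau,A}|\gamma_\tau(A)|\ \big\|T(\{h:A\subseteq Q_\tau(h)\})\big\|_* .$$
If $|A|=j$, the set of histories is empty or is a box with at most $2j$ forced times.

When $j\ge\mathrm{Rev}(G)$ we have $F-wj\le-\lambda j$. When $\tau=0$ we use $-wj\le-\lambda j$ instead. So for every nonzero coefficient, Proposition 4.1 bounds the norm by $4^j2^{-\lambda j/2}$. There are at most $\ell^j$ sets of size $j$. Hence
$$\sqrt p\le2(q+1)\sum_{j\ge1}\big(8\ell\,2^{-\lambda/2}\big)^j\le4(q+1)\,2^{3L-\lambda/2}\le2^{5L-\lambda/2}\le2^{-\lambda/4}.\qquad\Box$$

An optimal pebbling has $F\le w\,\mathrm{Rev}(G)+\lceil\log(n+1)\rceil$. The theorem is therefore sharp to a factor $1+o(1)$ whenever $nq=2^{o(w)}$ and $q$ allows the moves of such a pebbling. For the line, $O(n^2)$ queries suffice.

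Some bound on $q$ is necessary. The simulation of [18] handles the line in space $O(w+\log n)$ with $(n2^w)^{O(1)}$ queries.

## 6 Time

A device with more than the minimum free energy can be faster. We show that it is never faster than a register program of essentially the same size.

Fix an integer $k\ge0$. A history *overflows* at time $0$ if $Q_0\ne\varnothing$. It overflows at time $\tau\ge1$ if $Q_\tau$ contains $k+1$ independent links. It is *narrow* if it never overflows.

### 6.1 From histories to programs

**Proposition 6.1.** *If there is a narrow history, then there is a register program with $k$ registers and at most $q$ instructions. There is also a pebbling with at most $2k$ pebbles and at most $q$ moves.*

**Proof.** For the pebbling, take the positions $\bar Q_0,\dots,\bar Q_q$. By (b), each has size at most $2k$. The first is empty and the last contains $z$. Step $\tau$ can change only the node $h_\tau$, whose parents are present before and after it.

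For the program, call an interval between successive writes of a node a *period* if it contains a read of that node. For a period $\pi$, let
$$b(\pi)<f(\pi)\le l(\pi)<e(\pi)$$
be the times of its opening write, first read, last read and closing write. Since $Q_0=\varnothing$, we have $1\le b(\pi)\le q$. Define
$$\pi\prec\pi'\quad\Longleftrightarrow\quad l(\pi)<b(\pi')\ \text{ and }\ e(\pi)<f(\pi').$$
This is a strict partial order.

Consider an antichain. If $e(\pi)\le b(\pi')$ then $\pi\prec\pi'$, so the intervals $[b(\pi),e(\pi))$ of the antichain meet pairwise. They therefore all contain the latest opening time $\tau$. Each period of the antichain contributes one link to $Q_\tau$. If two of these links crossed, their periods would be comparable. So the antichain has at most $k$ members.

By Dilworth's theorem [12], a finite partial order with no antichain of size $k+1$ can be partitioned into $k$ chains. Assign a register to each chain. At each time $\sigma\le q$ with $h_\sigma=v$, XOR $x_v$ into the registers of the periods of $v$ that open or close at $\sigma$. There are at most two such periods. Omit the instruction if it has no effect.

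Suppose that $u$ is read at time $\sigma$, during its period $\pi$. All earlier periods of the same chain have closed before $\sigma$, and all later ones open after $\sigma$. By induction on time, the register of $\pi$ holds exactly $x_u$, and it is not a destination at time $\sigma$. Thus every instruction is legal. The read at time $q+1$ shows that a register ends with $x_z$. $\Box$

### 6.2 From devices to histories

**Theorem 6.1.** *Let $32L^2\le\lambda<w$, and suppose that a device with $q$ queries has $p>2^{-\lambda/4}$. Put $k=\lfloor F/(w-\lambda)\rfloor$. Then $x_z$ is computed by a register program with $k$ registers and at most $q$ instructions. Also, $G$ has a pebbling with at most $2k$ pebbles and at most $q$ moves.*

**Proof.** By Proposition 6.1 it suffices to find a narrow history. Suppose that there is none.

*Splicing.* Let $Q_\tau(h)=Q_\tau(h')$, and let $h''$ follow $h'$ up to time $\tau$ and $h$ afterwards. For each node, consider the two consecutive events $s\le\tau<t$. Either they form the same link in $h$ and $h'$, or they are two writes in both histories. Consequently
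$$Q_\sigma(h'')=Q_\sigma(h')\ \ (\sigma\le\tau),\qquad Q_\sigma(h'')=Q_\sigma(h)\ \ (\sigma\ge\tau).$$

Call time $\tau$ *good* for $h$ if $Q_\tau(h)=Q_\tau(h')$ for some $h'$ that does not overflow at any time up to $\tau$. Call it *bad* if it is not good and $h$ does not overflow there. The status of $\tau$ depends only on $\tau$ and $Q_\tau(h)$.

Time $0$ is never bad, and time $q$ is never good. By splicing, a good time is never followed immediately by a bad one.

*Searching.* Inspect time $0$, and stop if there is an overflow. Otherwise perform a binary search on $1,\dots,q$. Move later from a good time, move earlier from a bad time, and stop at an overflow. By the preceding paragraph the search must stop, and it inspects at most $\lfloor\log q\rfloor+2\le L$ times.

There is just one route through the search to each stopping time. Hence
$$1=\sum_{\tau=0}^q\Phi_\tau(h),\tag{5}$$
where $\Phi_\tau$ indicates that the search stops at $\tau$. It is a product of at most $L$ functions $\varphi(Q_\sigma(h))$ with values in $\{0,1\}$. One of them is the indicator of overflow at $\tau$.

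*Expanding.* Möbius inversion gives
$$\varphi(Q)=\sum_{S\subseteq Q}\hat\varphi(S),\qquad\hat\varphi(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\varphi(S'),\qquad|\hat\varphi(S)|\le2^{|S|}.$$
Overflow is preserved by adding links. So for its indicator, $\hat\varphi(S)=0$ unless $S$ itself overflows.

Expand every factor of $\Phi_\tau$. A nonzero term is indexed by at most $L$ sets of links. Let $a\ge1$ be the size of the largest. The histories to which the term applies form a box with at most $2La$ forced times, or the empty set.

Let $j$ be the greatest size of an independent subset of one of these sets. By (b), $j\ge a/2$. If $\tau\ge1$, then also $j\ge k+1$, so $F-wj\le-\lambda j$. If $\tau=0$, the only time involved is $0$, and the factor $2^{F/2}$ is absent. In both cases Proposition 4.1 bounds the norm of the box by $4^{La}2^{-\lambda a/4}$.

There are at most $(\ell+1)^{La}$ terms with a given $a$, each with coefficient at most $2^{La}$ in absolute value. Combining (1) and (5),
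$$\sqrt p\le(q+1)\sum_{a\ge1}\big(8(\ell+1)\big)^{La}2^{-\lambda a/4}\le2(q+1)\,2^{3L^2-\lambda/4}\le2^{4L^2-\lambda/4}\le2^{-\lambda/8}.$$
This contradicts $p>2^{-\lambda/4}$. $\Box$

Suppose that $nq=2^{o(\sqrt w)}$ and that $p$ is bounded away from $0$. Then the register program has free energy at most $(1+o(1))F$, makes no more queries, and never errs. In particular, the best pebbling minimizes the product of free energy and queries within a factor $2+o(1)$.

## 7 Dissipation

In this section $G$ is the line, with $n\ge2$. We ask only for the first bit of $x_n$, and allow the device to erase as often as it likes.

**Proposition 7.1.** *Let $20L\le\lambda\le w$ and let $k\ge1$ be an integer. Divide the run of a device into $J$ consecutive blocks. Suppose that each block, stopped at any of its queries, has free energy at most $k(w-\lambda)$, where for blocks after the first we add $M$ for the state on entry. If $J\,2^{k-1}<n$, then the device outputs the first bit of $x_n$ with probability less than $2/3$.*

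**Proof.** Put $D=2^{k-1}$. A line of $D$ nodes has pebbling number $k$. Define the *slow run* by patching $g$, during block $i$, only at nodes $1,\dots,iD$. The slow run is independent of $x_n$, so it is correct with probability at most $1/2$.

Consider a query in block $i$ of the slow run. Its oracle differs from $H$ only at the addresses $(v,x_{v-1})$ with $v>iD$. The run so far is independent of the labels beyond $iD$. So the addresses with $v>iD+1$ are presented with total probability at most $2^{-w}$.

For $v=iD+1$, fix the labels up to $(i-1)D$ and absorb their patches into $g$. The state $\rho$ entering the block is now fixed. For $i>1$ it is prepared by the operation $X\mapsto\operatorname{Tr}(X)\rho$, whose work is at most $M$.

Stop the block just after the query in question, and take the argument field as output. This is a device for the line on the nodes $(i-1)D+1,\dots,iD$, with free energy at most $k(w-\lambda)$. Theorem 5.1, in the form proved for fixed $g$, shows that it produces $x_{iD}$ with probability at most $2^{-\lambda/2}$.

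Write the difference between the true and slow runs as a sum over queries. The term for a query consists of the slow run before it, the difference of the two query unitaries, and the true run after it. Each term has $\|\cdot\|_*$-norm at most $2(2^{-\lambda/2}+2^{-w})^{1/2}$. Both runs have norm at most $1$. So their success probabilities differ by at most
$$4\sqrt2\,q\,2^{-\lambda/4}\le\sqrt2\cdot2^{-4L}<1/6.\qquad\Box$$

**Theorem 7.1.** *Let $20L\le\lambda<w$. Suppose that a device with $M$ qubits outputs the first bit of $x_n$ with probability at least $2/3$. Then*
$$F>(w-\lambda)\lceil\log n\rceil\qquad\text{and}\qquad W\ge nw\,2^{-(M+w)/(w-\lambda)}-(M+w+1).$$

**Proof.** For the first inequality, apply Proposition 7.1 with $J=1$ and $k=\lceil\log n\rceil$.

For the second, go through the operations in order, closing a block as soon as its total work exceeds $w$. Assign each query to the block of the operation that follows it. The hypothesis of Proposition 7.1 then holds with $k=\lceil(M+w)/(w-\lambda)\rceil$. The number of blocks therefore satisfies
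$$J\ge n\,2^{1-k}\ge n\,2^{-(M+w)/(w-\lambda)} .$$

Every block except possibly the last has work greater than $w$. Let the last have work $e$. The state entering it is at most the identity, so the state leaving it is at most $2^e$ times the identity. Its trace is at most $2^{M+e}$, and is at least $2/3$ for some oracle. Thus $e\ge-M-1$, and $W\ge(J-1)w-M-1$. $\Box$

The matching upper bound combines pebbling with erasure, as in [19]. Let $2^j\le n$. Repeatedly advance a checkpoint by $2^j$ nodes using the first fact of Section 3, and then reset the old checkpoint. This takes $O(n^2)$ queries, and
$$M=(j+2)w+\lceil\log(n+1)\rceil,\qquad W\le M+w\lceil n/2^j\rceil .$$

Now suppose that $nq=2^{o(\sqrt w)}$, that $q$ allows this strategy, and that $4w\le M\le w\log n$. With $\lambda=20L$, the exponent in Theorem 7.1 is $M/w+1+o(1)$. Hence the least net work is
$$\Theta\big(nw\,2^{-M/w}\big),$$
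up to an additive $O(M)$. Each further word of memory reduces the unavoidable work by a factor of two.

## 8 Compiling into Reversible Automata

Consider a deterministic reversible machine, such as one of the biorthogonal automata of [1], which uses the step function only by making queries. Suppose that it computes $x_n$ with at most $q$ queries. Suppose also that its configurations at queries and at termination are coded in $m$ bits, with designated query and output fields.

Between queries the machine computes a partial injection, which is an operation of work at most $0$. A counter and a spare node field let it idle reversibly after halting. It is therefore a device with $F\le m+O(L)$. If $20L\le w$, Theorem 5.1 gives
$$m\ge(w-20L)\log n-O(L).$$
So no compiler that uses the step function in this way achieves both polynomial time and linear space on iteration. The same holds if the target is a unitary circuit.

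One may also regard the table of $H$ as a read-only, random-access input. The results of Sections 5–7 then become unconditional lower bounds for machines running in sublinear time.

Theorem 6.1 reduces the exact time trade-off to a finite combinatorial problem, which we have not solved.

> **Open Question.** On the line, can a register program be faster by more than a constant factor than every pebbling with the same number of registers? And does Theorem 6.1 hold under the weaker hypothesis $\lambda\ge CL$, for a constant $C$?
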